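\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\qedsymbol}{$\diamond$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bE}{\bar{E}}
\newcommand{\bP}{\bar{P}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Probabilistic Representation of Weak Solutions
of PDEs with Polynomial Growth Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Zhao proved that a Markovian backward stochastic differential
equation with a monotone coefficient of $p$-growth has a unique
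$L^{2p}_\rho\times L^2_\rho$ valued solution, and that this solution
represents the unique weak solution of the associated PDE. We give a short
proof of both statements, for every $p\ge1$. The unknown is the source term
of a linear equation, and it is found by one Yosida regularization and one
passage to the limit. No compact embedding, flow of diffeomorphisms,
martingale representation or existence theorem for BSDEs is used.
\end{abstract}

\section{Introduction}

This paper is concerned with weak solutions on $\R^d$ of the parabolic
partial differential equation (PDE)
\begin{equation}\label{fwd}
\partial_tv=\LL v+f(x,v,\sigma^*\nabla v),\quad 0\le t\le T,
\qquad v(0,\cdot)=h,
\end{equation}
and with their representation by backward stochastic differential equations
(BSDEs). The operator is
\[
\LL=\frac12\sum_{i,j=1}^da_{ij}(x)\partial_i\partial_j
+\sum_{i=1}^db_i(x)\partial_i,\qquad a=\sigma\sigma^*.
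\]
The function $f(x,y,z)$ is Lipschitz in $z$. In $y$ it is continuous,
monotone and of polynomial growth, as for the Allen--Cahn equation. Pardoux
and Peng \cite{PP90,PP92} solved BSDEs with Lipschitz coefficients and used
them to extend the Feynman--Kac formula to classical and viscosity solutions
of semilinear equations. Weak solutions were treated in the Lipschitz case by
Barles and Lesigne \cite{BL} and by Bally and Matoussi \cite{BM}. For a fixed
starting point of the diffusion, BSDEs with monotone coefficients of
superlinear growth were solved by Pardoux \cite{Pa} and by Briand and Carmona
\cite{BC}.

The results we reprove are those of Zhang and Zhao \cite{ZZ}. They truncate
$f$ and solve the truncated equations by their earlier theory for linear
growth \cite{ZZ2}. They then extract a weakly convergent subsequence, make it
converge strongly by compact embeddings on balls and a diagonal argument, and
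identify the limit by localization. The closest other work is that of
Matoussi and Xu \cite{MX}, who work in $L^2$ and allow systems, general growth
and degenerate $\sigma$. They start from the existence theorem of \cite{Pa}
and the linear theory of \cite{BM}, and proceed in three stages:
mollification of $f$ for bounded data, truncation of the data, and a fixed
point in the gradient variable. Their uniqueness proof uses random test
functions built from the inverse stochastic flow. Monotone equations have
also been treated by Dirichlet forms, in Bally, Pardoux and Stoica \cite{BPS}
and in Zhu \cite{Zhu}. There, as here, the deterministic equation is solved
first and the BSDE is read off from it.

Our proof takes the source term as the unknown. Let $u^F$ solve the linear
backward equation with source $F$ and terminal value $h$, and put
$z^F=\sigma^*\nabla u^F$. The PDE and the BSDEs for all starting points are
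solved together once $F=f(u^F,z^F)$. We approach this equation through
\begin{equation}\label{idea}
F=f(u^F+\eps F,\,z^F).
\end{equation}
For $\eps>0$ it is solved by a contraction. Its solutions are bounded in
$L^2$, and monotonicity then makes $(u^F,z^F)$ Cauchy as $\eps\to0$. Three
features keep the argument short. First, a single approximation handles the
growth of $f$, its lack of Lipschitz continuity and its dependence on $z$.
Second, $F$ is a deterministic function, so the Markovian form of the
solution is built in, and the limit is taken in the pointwise relation
\eqref{idea}, not term by term in a BSDE and again in a PDE. Third, every
probabilistic estimate of the solution, including the $L^{2p}$ bound, comes
from one application of It\^o's formula to a square. Apart from basic It\^o
calculus and real and functional analysis, we quote only Kolmogorov's
backward equation with smooth data.

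The tools are classical, and our contribution is their arrangement. Equation
\eqref{idea} is the Yosida approximation, and Lemma \ref{cauchy} is the usual
Cauchy estimate for it; see Br\'ezis \cite{Br}. It has been applied to
backward equations by Hu \cite{Hu}, by Pardoux and R\u{a}\c{s}canu \cite{PR},
and recently by Li and Zhang \cite{LZ}, where the properties we need of the
approximate coefficient can also be found. Exponentially weighted norms for
the contraction are as in \cite{EPQ}. For higher moments obtained from a
conditional estimate of the square, compare \cite{BC}. The equivalence of
norms and the linear representation are due to \cite{BL,BM}, and we include
proofs of both. The weighted equivalence is usually derived from the Jacobian
of the inverse flow (see \cite{BM} and Yamazaki \cite{Ya}). We integrate by
parts instead, which is closer to the analytic approach of \cite{BL}.

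\section{The main results}

Let $W$ be a $d$-dimensional Brownian motion on a complete probability space
$(\Omega,\mathscr F,P)$, with augmented filtration $(\mathscr F_s)$. For
$t\le s\le T$ consider
\begin{align}
X_s^{t,x}&=x+\int_t^sb(X_r^{t,x})\,dr+\int_t^s\sigma(X_r^{t,x})\,dW_r,
\label{sde}\\
Y_s^{t,x}&=h(X_T^{t,x})+\int_s^Tf(r,X_r^{t,x},Y_r^{t,x},Z_r^{t,x})\,dr
-\int_s^T\langle Z_r^{t,x},dW_r\rangle,\label{bsde}
\end{align}
where $h:\R^d\to\R$ and $f:[0,T]\times\R^d\times\R\times\R^d\to\R$ are Borel.
Fix $p\ge1$ and $q>d$, put $\rho(x)=(1+|x|)^q$, and write $L^m_\rho$ for
$L^m(\R^d,\rho^{-1}dx)$, with scalar or vector values. As in \cite{ZZ}, a
function is in $C_b^k$ if it is $C^k$ and its derivatives of orders
$0,\dots,k$ are bounded. The conditions are those of \cite{ZZ}.
\begin{description}
\item[(H.1)] $h\in L^{2p}_\rho$.
\item[(H.2)] $|f(s,x,y,z)|\le C_0(|f_0(s,x)|+|y|^p+|z|)$ for a constant $C_0$
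and some $f_0\in L^{2p}([0,T];L^{2p}_\rho)$.
\item[(H.3)$^*$] $y\mapsto f(s,x,y,z)$ is nonincreasing.
\item[(H.4)] $f$ is continuous in $(y,z)$, and
$|f(s,x,y,z)-f(s,x,y,z')|\le L|z-z'|$.
\item[(H.5)] $b\in C_b^2$, $\sigma\in C_b^3$, and
$|\sigma^*(x)\xi|^2\ge D|\xi|^2$ for some $D>0$ and all $x,\xi\in\R^d$.
\end{description}

For a separable Banach space $\mathbb S$, let $M^m([t,T];\mathbb S)$ be the
space of measurable adapted $\mathbb S$-valued processes with
$E\int_t^T\|\phi_s\|^m_{\mathbb S}\,ds<\infty$. Let $S^m([t,T];\mathbb S)$ be
the space of continuous adapted ones with
$E\sup_s\|\phi_s\|^m_{\mathbb S}<\infty$.

\begin{defi}
A solution of BSDE \eqref{bsde} is a pair
\[
(Y^{t,\cdot},Z^{t,\cdot})\in
S^{2p}([t,T];L^{2p}_\rho)\times M^2([t,T];L^2_\rho)
\]
such that, for each $s\in[t,T]$, \eqref{bsde} holds for a.a.\ $x$, a.s.
\end{defi}

\begin{thm}[{\cite[Theorem 2.4]{ZZ}}]\label{thmA}
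Assume {\rm(H.1), (H.2), (H.3)$^*$, (H.4)} and {\rm(H.5)}. For every
$t\in[0,T]$, BSDE \eqref{bsde} has exactly one solution.
\end{thm}

The PDE associated with \eqref{bsde} is
\begin{equation}\label{pde}
\partial_tu+\LL u+f(t,x,u,\sigma^*\nabla u)=0,\quad0\le t\le T,
\qquad u(T,\cdot)=h.
\end{equation}
Put $\tilde A_j=\frac12\sum_i\partial_ia_{ij}$ and, for
$\varphi\in C_c^\infty(\R^d)$,
\[
\EE(v,\varphi)=\int_{\R^d}\Big(\tfrac12\langle\sigma^*\nabla v,
\sigma^*\nabla\varphi\rangle
+v\operatorname{div}\big((b-\tilde A)\varphi\big)\Big)dx.
\]
Thus $\EE(v,\varphi)=-\int\varphi\,\LL v\,dx$ when $v\in C^2$.

\begin{defi}
A weak solution of PDE \eqref{pde} is a function
$u\in L^{2p}([0,T];L^{2p}_\rho)$ with
$\sigma^*\nabla u\in L^2([0,T];L^2_\rho)$ such that, for all $t\in[0,T]$ and
$\varphi\in C_c^\infty(\R^d)$,
\begin{equation}\label{weak}
\int_{\R^d}\big(u(t,x)-h(x)\big)\varphi(x)\,dx+\int_t^T\EE(u(s),\varphi)\,ds
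=\int_t^T\!\!\int_{\R^d}F(s,x)\varphi(x)\,dx\,ds,
\end{equation}
where $F(s,x)=f(s,x,u(s,x),(\sigma^*\nabla u)(s,x))$.
\end{defi}

In \cite[Definition 2.5]{ZZ} the two terms of $\EE$ are printed with the
opposite sign. Integration by parts in \eqref{pde} gives the sign used here.

\begin{thm}[{\cite[Theorem 2.6]{ZZ}}]\label{thmB}
Under the conditions of Theorem \ref{thmA}, $u(t,x)=Y_t^{t,x}$ is the unique
weak solution of PDE \eqref{pde}. Any Borel representative of this solution,
again denoted by $u$, equals $Y_t^{t,x}$ for a.a.\ $(t,x)$ and satisfies, for
every $t\in[0,T]$,
\begin{equation}\label{rep}
u(s,X_s^{t,x})=Y_s^{t,x},\quad(\sigma^*\nabla u)(s,X_s^{t,x})=Z_s^{t,x}
\quad\text{for a.a.\ }(s,x)\in[t,T]\times\R^d,\text{ a.s.}
\end{equation}
\end{thm}

Section 3 constructs the solution of the linear equation. Section 4 solves
\eqref{idea}, lets $\eps\to0$ and proves Theorem \ref{thmA}. Theorem
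\ref{thmB} is proved in Section 5.

\begin{rmk}
As noted in \cite{ZZ}, multiplying the unknowns by $e^{\mu s}$ reduces the
condition $(y-y')(f(s,x,y,z)-f(s,x,y',z))\le\mu|y-y'|^2$ to (H.3)$^*$. When
$f$ does not depend on time, $v(t)=u(T-t)$ solves \eqref{fwd}.
\end{rmk}

\section{The linear equation}

Let $w(x)=c(1+|x|^2)^{-q/2}$, with $c$ chosen so that $\nu=w\,dx$ is a
probability measure. The product $w\rho$ lies between two positive constants,
so $L^m_\rho=L^m(\nu)$ with equivalent norms. The first and second
derivatives of $w$ are bounded by a multiple of $w$. We write $|\cdot|_\nu$
for the norm of $L^2(\nu)$, and $\|\cdot\|$ for that of
\[
\HH=L^2([0,T]\times\R^d,\,ds\,d\nu),
\]
with scalar or vector values. Constants $C$ depend only on the data in
(H.1)--(H.5), and on $T$, $d$, $p$ and $q$.

We regard the starting point $x$ as part of the randomness. Give
$\bar\Omega=\Omega\times\R^d$ the probability $\bP=P\otimes\nu$ and the
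completed filtration $\mathscr F_s\otimes\mathscr B(\R^d)$. Denote
expectation by $\bE$ and conditional expectation at time $s$ by $\bE_s$. On
this space $W$ is still a Brownian motion, and
$X^t_s(\omega,x)=X_s^{t,x}(\omega)$ is the diffusion started at time $t$ with
law $\nu$. Up to null sets, the elements of $M^2([t,T];L^2_\rho)$ are the
square integrable progressively measurable processes on $\bar\Omega$. Their
It\^o integrals on $\bar\Omega$ agree, for a.a.\ $x$, with those computed
with $x$ fixed: this is clear for step processes, and extends by the
isometry. So \eqref{bsde} is a single scalar equation on $\bar\Omega$.

We quote Kolmogorov's backward equation in the following form; see
\cite[Chapter 5]{Fr} or \cite[Chapter 2]{Kr}.
\begin{description}
\item[(K)] Let $b,\sigma\in C_b^2$ and $0<\tau\le T$, and let $\phi(x)$ and
$F(s,x)$ be smooth with compact support. Then
\[
v(t,x)=E\Big[\phi(X_\tau^{t,x})+\int_t^\tau F(s,X_s^{t,x})\,ds\Big]
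\]
is $C^{1,2}$ on $[0,\tau]\times\R^d$, the functions $v$, $\partial_tv$,
$\nabla v$, $\nabla^2v$ are bounded, and $\partial_tv+\LL v+F=0$.
\end{description}

\begin{lem}[equivalence of norms]\label{norm}
There is a constant $\kappa$ such that, for $0\le t\le s\le T$ and Borel
$\phi\ge0$,
\[
e^{-\kappa T}\int\phi\,d\nu\le\bE\,\phi(X_s^t)\le e^{\kappa T}\int\phi\,d\nu.
\]
\end{lem}

\begin{proof}
By (H.5), the function
$\LL^*w=\frac12\sum\partial_i\partial_j(a_{ij}w)-\sum\partial_i(b_iw)$
satisfies $|\LL^*w|\le\kappa w$ for some $\kappa$. For
$0\le\phi\in C_c^\infty$ and $r\le s$, put $v(r,x)=E\phi(X_s^{r,x})\ge0$ and
$m(r)=\int v(r,x)w(x)\,dx$. By (K) and integration by parts,
\[
|m'(r)|=\Big|\int w\,\LL v\,dx\Big|=\Big|\int v\,\LL^*w\,dx\Big|
\le\kappa\,m(r).
\]
Since $m(s)=\int\phi\,d\nu$ and $m(t)=\bE\phi(X_s^t)$, the inequalities hold
for such $\phi$. They pass to indicators of open sets by monotone
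approximation, to Borel sets by outer regularity, and hence to all Borel
$\phi\ge0$.
\end{proof}

In particular, a relation that holds for a.a.\ $(s,x)$ holds
$ds\otimes\bP$-a.e.\ after substituting $X_s^t$ for $x$. We use this freely.
The next lemma is the only estimate for BSDEs that we need.

\begin{lem}\label{ito}
Let $\xi\in L^2(\bP)$, let $U,Z$ be square integrable and progressively
measurable on $[t,T]\times\bar\Omega$, and let $Y$ be a continuous adapted
process with
\[
Y_s=\xi+\int_s^TU_r\,dr-\int_s^T\langle Z_r,dW_r\rangle.
\]
Then $\bE\sup_s|Y_s|^2<\infty$. Suppose also that, for some $\beta\ge1$ and
some integrable process $G\ge0$,
\begin{equation}\label{hyp}
2Y_rU_r\le(\beta-1)Y_r^2+\tfrac12|Z_r|^2+G_r\quad dr\otimes\bP\text{-a.e.}
\end{equation}
Then, for each $s\in[t,T]$,
\begin{equation}\label{est}
e^{\beta s}Y_s^2+\bE_s\int_s^Te^{\beta r}\big(Y_r^2+\tfrac12|Z_r|^2\big)dr
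\le\bE_s\Big[e^{\beta T}\xi^2+\int_s^Te^{\beta r}G_r\,dr\Big].
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from the equation and Doob's inequality. By It\^o's
formula,
\[
e^{\beta s}Y_s^2+\int_s^Te^{\beta r}(\beta Y_r^2+|Z_r|^2)\,dr
=e^{\beta T}\xi^2+2\int_s^Te^{\beta r}Y_rU_r\,dr
-2\int_s^Te^{\beta r}Y_r\langle Z_r,dW_r\rangle.
\]
Since $\sup_r|Y_r|\,(\int_t^T|Z_r|^2dr)^{1/2}$ is integrable, the
Burkholder--Davis--Gundy inequality shows that the last integral is the
increment of a martingale. Apply $\bE_s$ and use \eqref{hyp}.
\end{proof}

\begin{prop}\label{lin}
To each $(h,F)\in L^2(\nu)\times\HH$ one can assign, linearly, a Borel
function $u\in C([0,T];L^2(\nu))$ with $z=\sigma^*\nabla u\in\HH$, so that
\begin{equation}\label{linest}
\sup_s|u(s)|_\nu+\|z\|\le C(|h|_\nu+\|F\|)
\end{equation}
and the following hold.
\begin{enumerate}
\item[\rm(i)] Identity \eqref{weak} is satisfied, with this $F$, for all $t$
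and $\varphi$.
\item[\rm(ii)] For each $t$, the process $u(s,X_s^t)$, $t\le s\le T$, has a
continuous modification $Y$ on $\bar\Omega$. With $Z_s=z(s,X_s^t)$,
\begin{equation}\label{linbsde}
Y_s=h(X_T^t)+\int_s^TF(r,X_r^t)\,dr-\int_s^T\langle Z_r,dW_r\rangle,
\quad t\le s\le T.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For smooth compactly supported $h$ and $F$, let $u$ be the function in (K)
with $\tau=T$ and $\phi=h$. Integration by parts gives (i), and It\^o's
formula gives (ii). Lemma \ref{ito} with $t=0$, $\beta=2$ and
$G_r=F(r,X^0_r)^2$, followed by Lemma \ref{norm}, gives \eqref{linest}.

Such data are dense, so the map extends by continuity. Explicitly, choose
smooth compactly supported $(h_n,F_n)$ within $2^{-n}$ of $(h,F)$. By
\eqref{linest}, $u_n$ converges in $C([0,T];L^2(\nu))$, and $u_n(s,\cdot)$
converges a.e.\ for every $s$. Let $u$ be the pointwise limit where it
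exists, and $0$ elsewhere. By \eqref{linest} and ellipticity, $\nabla u_n$
converges in $\HH$, necessarily to $\nabla u$. Hence \eqref{linest} and (i)
pass to the limit. By Lemma \ref{norm} and the It\^o isometry, each term of
\eqref{linbsde} converges in $L^2(\bP)$ for fixed $s$. So $u(s,X_s^t)$ equals
the right side of \eqref{linbsde} $\bP$-a.s. That side is continuous in $s$,
and we take it as $Y$.
\end{proof}

\section{The strong convergence and the solution of the BSDEs}

From now on $h$ is the function in (H.1). We write $u^F,z^F,Y^F,Z^F$ for the
objects that Proposition \ref{lin} assigns to $(h,F)$. The map
$F\mapsto(u^F,z^F)$ is affine and continuous from $\HH$ to $\HH\times\HH$. We
omit the arguments $(s,x)$ of $f$. Conditions (H.3)$^*$ and (H.4) give
\begin{equation}\label{mono}
(y-y')\big(f(y,z)-f(y',z')\big)\le L|y-y'|\,|z-z'|.
\end{equation}
We use this together with $2L|y||z|\le2L^2y^2+\frac12|z|^2$, and put
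$\beta_0=2L^2+2$.

For $\eps\ge0$, call $F\in\HH$ an \emph{$\eps$-solution} if
\[
F=f(u^F+\eps F,\,z^F)\quad\text{a.e.\ on }[0,T]\times\R^d.
\]
Our aim is to find a $0$-solution. We first solve the scalar equation behind
this definition.

\begin{lem}\label{yos}
For $\eps\ge0$, the equation $k=f(y+\eps k,z)$ has a unique root
$k=f_\eps(y,z)$. This root is Borel in $(s,x,y,z)$ and lies between $0$ and
$f(y,z)$. If $\eps>0$, then
\begin{equation}\label{lip}
|f_\eps(y,z)-f_\eps(y',z')|\le\max\{\eps^{-1}|y-y'|,\ L|z-z'|\}.
\end{equation}
\end{lem}

\begin{proof}
The function $\gamma(k)=k-f(y+\eps k,z)$ is continuous and strictly
increasing, and $\gamma(0)\,\gamma(f(y,z))\le0$ by (H.3)$^*$. So it has
exactly one zero, in the stated interval. Measurability follows from
$\{f_\eps<k\}=\{\gamma(k)>0\}$. For \eqref{lip}, let $k=f_\eps(y,z)$ and
$k'=f_\eps(y',z')$, and assume $k\ge k'$ by symmetry. If
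$y+\eps k\le y'+\eps k'$, then $k-k'\le\eps^{-1}|y-y'|$. Otherwise
$k\le f(y'+\eps k',z)\le k'+L|z-z'|$.
\end{proof}

Thus $F$ is an $\eps$-solution if and only if $F=f_\eps(u^F,z^F)$ a.e.

\begin{lem}\label{exist}
For every $\eps>0$ there is an $\eps$-solution.
\end{lem}

\begin{proof}
By \eqref{lip} and $|f_\eps(0,0)|\le C_0|f_0|$, the map
$\Phi(F)=f_\eps(u^F,z^F)$ sends $\HH$ into itself. By Lemma \ref{norm},
\[
\|F\|_\beta^2=\bE\int_0^Te^{\beta r}|F(r,X_r^0)|^2\,dr
\]
defines an equivalent norm on $\HH$. Let $\Delta$ denote differences of the
objects attached to two sources $F$ and $F'$. For $\beta>1$, the difference
of the two equations \eqref{linbsde} with $t=0$ has $\xi=0$ and satisfies
\eqref{hyp} with $G_r=|\Delta F(r,X_r^0)|^2/(\beta-1)$. So \eqref{lip} and
\eqref{est} give
\[
\|\Delta\Phi\|_\beta^2
\le(\eps^{-2}+2L^2)\big(\|\Delta u\|_\beta^2+\tfrac12\|\Delta z\|_\beta^2\big)
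\le\frac{\eps^{-2}+2L^2}{\beta-1}\,\|\Delta F\|_\beta^2.
\]
For large $\beta$, $\Phi$ is a contraction and has a fixed point.
\end{proof}

\begin{lem}\label{bound}
There is a constant $C$ such that, for all $\eps\ge0$, every $\eps$-solution
$F$ satisfies
\[
\sup_s\int|u^F(s,x)|^{2p}\,\nu(dx)+\|z^F\|+\|F\|\le C.
\]
Moreover, $\bE\sup_{t\le s\le T}|Y^F_s|^{2p}<\infty$ for every starting time
$t$.
\end{lem}

\begin{proof}
Drop the superscript $F$. By Lemma \ref{yos}, $F$ lies between $0$ and
$f(u,z)$. So (H.2) and \eqref{mono} with $(y',z')=(0,0)$ give
\begin{equation}\label{two}
uF\le|u|\,(C_0|f_0|+L|z|),\qquad|F|\le C_0(|f_0|+|u|^p+|z|).
\end{equation}
The first inequality yields \eqref{hyp} for \eqref{linbsde}, with
$\beta=\beta_0$ and $G_r=C_0^2f_0(r,X_r^t)^2$. Hence
\begin{equation}\label{cond}
Y_s^2+\bE_s\int_s^T|Z_r|^2dr\le C\,\bE_s\Gamma,\qquad
\Gamma=h(X_T^t)^2+\int_t^Tf_0(r,X_r^t)^2\,dr.
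\end{equation}
By (H.1), (H.2), H\"older's inequality and Lemma \ref{norm},
$\bE\Gamma^p\le C$. Jensen's inequality then gives $\bE|Y_s|^{2p}\le C$, and
also $\bE\int_t^T|Z_r|^2dr\le C$. Taking $t=0$ and using Lemma \ref{norm}, we
obtain the bounds on $u$ and $z$. The second inequality in \eqref{two} now
bounds $\|F\|$.

For $p=1$ the last claim is part of Lemma \ref{ito}. For $p>1$, apply Doob's
inequality in $L^p$ to the martingale $\bE_s\Gamma$ in \eqref{cond} along
rational $s$, and use the continuity of $Y$.
\end{proof}

\begin{lem}\label{cauchy}
Let $\eps,\delta\ge0$. If $F$ is an $\eps$-solution and $F'$ is a
$\delta$-solution, then
\[
\|u^F-u^{F'}\|^2+\|z^F-z^{F'}\|^2\le C(\eps+\delta).
\]
\end{lem}

\begin{proof}
Use $\Delta$ as above, and put $R=\eps F-\delta F'$. Inequality \eqref{mono}
at the points $(u^F+\eps F,z^F)$ and $(u^{F'}+\delta F',z^{F'})$ reads
$(\Delta u+R)\Delta F\le L|\Delta u+R|\,|\Delta z|$. Therefore
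\[
2\,\Delta u\,\Delta F\le2L^2|\Delta u|^2+\tfrac12|\Delta z|^2+g,
\qquad g=2|R|\big(L|\Delta z|+|\Delta F|\big).
\]
Apply Lemma \ref{ito} to the difference of the two equations \eqref{linbsde},
with $t=0$, $\xi=0$, $\beta=\beta_0$ and $G_r=g(r,X_r^0)$. Together with
Lemma \ref{norm}, it gives
\[
\|\Delta u\|^2+\|\Delta z\|^2\le C\|R\|\big(L\|\Delta z\|+\|\Delta F\|\big).
\]
By Lemma \ref{bound}, the last factor is bounded and
$\|R\|\le C(\eps+\delta)$.
\end{proof}

\begin{prop}\label{fix}
There is exactly one $0$-solution.
\end{prop}

\begin{proof}
Let $F_n$ be a $1/n$-solution. By Lemmas \ref{bound} and \ref{cauchy},
$(u^{F_n},z^{F_n})$ converges in $\HH\times\HH$ to some $(u,z)$, and
$F_n/n\to0$ in $\HH$. Pass to a subsequence along which these convergences
hold a.e. Continuity of $f$ gives
\[
F_n=f(u^{F_n}+F_n/n,\,z^{F_n})\longrightarrow F:=f(u,z)\quad\text{a.e.}
\]
A bounded sequence in $L^2$ that converges a.e.\ converges weakly to the same
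limit. So $F\in\HH$ and $F_n\to F$ weakly. A continuous affine map is weakly
continuous, whence $(u,z)=(u^F,z^F)$. Thus $F$ is a $0$-solution. Uniqueness
follows from Lemma \ref{cauchy} with $\eps=\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $t$, let $F$ be the $0$-solution, and put $(Y,Z)=(Y^F,Z^F)$. Then
$F(r,X_r^t)=f(r,X_r^t,Y_r,Z_r)$ $dr\otimes\bP$-a.e., so \eqref{linbsde} is
\eqref{bsde}. It holds $\bP$-a.s.\ for all $s$ simultaneously. By Lemma
\ref{norm}, $Z\in M^2([t,T];L^2_\rho)$. By Lemma \ref{bound},
\begin{equation}\label{sup}
E\int_{\R^d}\sup_{t\le s\le T}|Y_s^{t,x}|^{2p}\rho^{-1}(x)\,dx<\infty.
\end{equation}
For a.a.\ $\omega$, the inner integral is finite and $s\mapsto Y_s^{t,x}$ is
continuous for a.a.\ $x$. By dominated convergence, $s\mapsto Y_s^{t,\cdot}$
is then continuous in $L^{2p}_\rho$. It is adapted because
$Y_s^{t,\cdot}=u^F(s,X_s^{t,\cdot})$ a.s. Hence
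$Y\in S^{2p}([t,T];L^{2p}_\rho)$.

Let $(Y',Z')$ be any solution. The process $f(r,X_r^t,Y'_r,Z'_r)$ is square
integrable by (H.2) and Lemma \ref{norm}. The right side of \eqref{bsde} is a
continuous modification of $Y'$ on $\bar\Omega$, which we use in its place.
By \eqref{mono}, Lemma \ref{ito} applies to $(Y-Y',Z-Z')$ with $\xi=0$, $G=0$
and $\beta=\beta_0$. So $Z=Z'$ a.e., and $Y_s=Y'_s$ $\bP$-a.s.\ for every
$s$. As continuous $L^{2p}_\rho$ valued processes, $Y$ and $Y'$ are
indistinguishable.
\end{proof}

\section{The PDEs}

It remains to see that every weak solution is of the form $u^F$. This is a
uniqueness statement for the linear equation. We prove it by the classical
device of testing with a primitive in time.

\begin{lem}\label{uniq}
Let $v$ and $\sigma^*\nabla v$ belong to $\HH$. Suppose that, for a.a.\ $t$,
\[
\int v(t,x)\varphi(x)\,dx+\int_t^T\EE(v(s),\varphi)\,ds=0
\quad\text{for all }\varphi\in C_c^\infty(\R^d).
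\]
Then $v=0$ a.e.
\end{lem}

\begin{proof}
Put $V(t)=\int_t^Tv(s)\,ds$. By ellipticity, $V(t)$ and $\nabla V(t)$ are in
$L^2(\nu)$. Take $\varphi=\psi w$ with $\psi\in C_c^\infty$, and integrate
the second term of $\EE$ by parts. For a.a.\ $t$ we have $v(t)\in L^2(\nu)$
and
\[
\int v(t)\psi\,d\nu
=-\frac12\int\langle\sigma^*\nabla V(t),\sigma^*\nabla\psi\rangle\,d\nu
+\int\langle B,\nabla V(t)\rangle\psi\,d\nu,
\]
where $B=b-\tilde A-\frac12a\nabla\log w$ is bounded. By cutting off and
mollifying, $V(t)$ is a limit of such $\psi$ in the norm
$|\psi|_\nu+|\nabla\psi|_\nu$. We may therefore take $\psi=V(t)$, and get
\[
\int v(t)V(t)\,d\nu
\le-\tfrac D2|\nabla V(t)|_\nu^2
+\|B\|_\infty|\nabla V(t)|_\nu|V(t)|_\nu\le C|V(t)|_\nu^2.
\]
Hence
$|V(t)|_\nu^2=2\int_t^T\!\int v(s)V(s)\,d\nu\,ds\le2C\int_t^T|V(s)|_\nu^2\,ds$.
Gronwall's inequality gives $V=0$, and so $v=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
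Let $F$ be the $0$-solution and $u=u^F$. By Proposition \ref{lin}(i) and
Lemma \ref{bound}, $u$ is a weak solution of \eqref{pde}. The solution of
\eqref{bsde} is $(Y^F,Z^F)$, so Proposition \ref{lin}(ii) gives \eqref{rep}.
At $s=t$ it gives $Y_t^{t,x}=u(t,x)$ for a.a.\ $x$, a.s., and this holds for
every $t$. By Lemma \ref{norm}, \eqref{rep} is unaffected if $u$ and
$\sigma^*\nabla u$ are changed on a null set of $(s,x)$. So it holds for
every Borel representative.

Let $\hat u$ be any weak solution, and put
$\hat F=f(\hat u,\sigma^*\nabla\hat u)$. By (H.2), $\hat F\in\HH$. Both
$\hat u$ and $u^{\hat F}$ satisfy \eqref{weak} with source $\hat F$, so they
agree a.e.\ by Lemma \ref{uniq}. Thus $\hat F$ is a $0$-solution. Proposition
\ref{fix} gives $\hat F=F$, and therefore $\hat u=u$ a.e. Finally,
\eqref{weak} shows that $\hat u(t,\cdot)=u(t,\cdot)$ a.e.\ for every $t$.
\end{proof}

\begin{rmk}
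The proof gives a little more than is stated. The supremum in \eqref{sup} is
inside the space integral. Lemma \ref{cauchy} with $\delta=0$ shows that the
approximations converge at rate $\sqrt\eps$. In Sections 3 and 4, ellipticity
served only to identify the limit of $\sigma^*\nabla u_n$ with
$\sigma^*\nabla u$. If $z$ is simply defined as that limit, the proof of
Theorem \ref{thmA} applies to degenerate $\sigma$ as well.
\end{rmk}

\end{document}
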